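# Which Topological Groups have Group Algebras?

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine the topological groups whose continuous unitary representation theory, together with its topology, is that of a C\*-algebra. They are exactly the groups with a local form of Kazhdan's property (T), in which probability measures near the identity replace Haar measure. The algebra is then unique and functorial, and it is an explicit ideal in the C\*-closure of the measure algebra. The class contains many groups which are not locally compact, such as the isometry groups of infinite-dimensional Hilbert and hyperbolic space and the automorphism group of the tree of countably infinite degree. We also prove that Mautner's decomposition into irreducibles holds for a Polish group exactly when its representations lift to a C\*-algebra without change of commutant.*

**AMS classification:** 22A25, 22D25, 43A10, 43A35, 46L05

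## Introduction.

For a locally compact group, the algebra $C^*(G)$ reduces unitary representation theory to the theory of C\*-algebras. It accounts for the topology of the dual and for the decomposition of representations into irreducible ones. Grundling [Gr1] asked which other topological groups have such an algebra, and formulated the question as follows.

Let $\operatorname{Rep}G$ denote the strongly continuous unitary representations of a Hausdorff topological group $G$, and $\operatorname{Rep}\mathcal L$ the nondegenerate representations of a C\*-algebra $\mathcal L$. A homomorphism $\varphi:G\to UM(\mathcal L)$ assigns to each $\rho\in\operatorname{Rep}\mathcal L$ the unitary representation $\theta(\rho)=\tilde\rho\circ\varphi$, where $\tilde\rho$ is the extension of $\rho$ to the multiplier algebra. The pair $(\mathcal L,\varphi)$ is a **group algebra** for $G$ if $\theta$ is a bijection of $\operatorname{Rep}\mathcal L$ onto $\operatorname{Rep}G$. Later papers call this a full host algebra.

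Both existence and uniqueness have been problematic. The existence criteria of [Gr1] test a given candidate algebra. The general existence and uniqueness theorem of [Gr2] turned out to be false. Grundling and Neeb list the characterisation of the groups with a group algebra as an open problem [GN, Sect. II], and their erratum records that even the construction of an example beyond locally compact groups remained open. The algebras of [Ne, NSZ] carry subfamilies of representations, selected by spectral conditions.

Uniqueness already fails for $\mathbb Z$, which has the group algebras $C(\mathbb T)$ and $C_0([0,1))$ [GN]. In the second one the dual has been cut open, whereas the uniqueness proof of [Gr1] needs $\theta$ to be a homeomorphism. We therefore put the topology into the definition. Let $S(G)$ be the set of continuous positive definite functions with $\psi(e)=1$.

**Def.** A **Raikov group algebra** is a group algebra $(\mathcal L,\varphi)$ such that $\varphi$ is strictly continuous, and the induced bijection from the states of $\mathcal L$ to $S(G)$ is a homeomorphism. Here states carry the weak\* topology, and $S(G)$ carries the topology of uniform convergence on compact sets.

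The usual algebra of a locally compact group has this property by Raikov's theorem [Di, 13.5.2]. For Polish groups strict continuity is automatic (Lemma 1.1).

**Def.** The group $G$ is **locally Kazhdan** if there is a constant $K$ with the following property. For every identity neighbourhood $U$ there are a Radon probability measure $\mu$ with compact support in $U$, and an identity neighbourhood $V$, such that
$$\sup_{g\in V}\|\pi(g)\xi-\xi\|^2\le K\int\|\pi(h)\xi-\xi\|^2\,d\mu(h)\qquad\text{for all }\pi\in\operatorname{Rep}G,\ \xi\in\mathcal H_\pi .$$

Our main result is that **a topological group has a Raikov group algebra if and only if it is locally Kazhdan, and the algebra is then unique** (Theorem 3.1).

The second result concerns direct integrals, which were another principal motivation in [Gr1]. For a Polish group, the decomposition into irreducibles is available exactly when there is a C\*-algebra to which all representations lift with the same commutant (Theorem 4.3). So whenever this decomposition theory works, a C\*-algebra accounts for it.

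**Remark.** (1) The constant $K$ must not depend on $U$. Locally compact groups satisfy the condition by Haar measure, and groups with small open Kazhdan subgroups satisfy it by spectral gap. The two mechanisms can be combined (Sect. 5).

(2) If every representation is a direct sum of irreducibles, as for oligomorphic groups [Ts], then a direct sum of algebras of compact operators is a group algebra. Our criterion needs no classification of representations, and it covers groups which are not of type I.

(3) We do not characterise the existence of group algebras with no topological requirement. For Polish groups that property lies between the conditions of Theorems 3.1 and 4.3. We treat only untwisted representations.

Sections 1 and 2 contain the general structures and an analysis of the algebra of measures. Sections 3 and 4 prove the two theorems, and Sect. 5 gives examples. Several tools are borrowed:

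- the algebra $\mathcal L(G)$ comes from [Gr1], and its elements are relatives of the smoothing operators of [NSZ];
- C\*-algebras of measures on general groups occur in [LL];
- Lemmas 2.1 and 2.2 adapt the decomposition of de Leeuw and Glicksberg [dLG];
- Lemma 2.3 is the use of Schoenberg's theorem familiar from property (T) [AW, BHV];
- Lemma 4.1 is the duality behind noncommutative maximal functions [Ju].

## 1. General structures.

Let $W^*(G)$ be the von Neumann algebra generated by the direct sum of the GNS representations of all $\psi\in S(G)$. We write $g$ also for the corresponding unitary. The predual of $W^*(G)$ is the Fourier–Stieltjes algebra $B(G)$, and its normal states are the elements of $S(G)$. Each $\pi\in\operatorname{Rep}G$ extends to a normal representation, still denoted by $\pi$. Weak density will refer to the σ-weak topology. Put
$$\Delta_g=(1-g)^*(1-g),\qquad\text{so that}\qquad \psi(\Delta_g)=2-2\operatorname{Re}\psi(g)=\|\pi(g)\xi-\xi\|^2$$
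for the GNS pair $(\pi,\xi)$ of $\psi\in S(G)$. As in [Gr1, Sect. 4], let
$$\mathcal L(G)=\{x\in W^*(G)\mid \|(g-1)x\|+\|x(g-1)\|\to0\ \text{ as } g\to e\}.$$
This is a C\*-algebra, stable under left and right multiplication by $G$. The weak closure of any subalgebra with this stability is an ideal of $W^*(G)$. So such a \*-subalgebra is weakly dense if and only if no normal state vanishes on it.

We will also use the mean ergodic theorem. If $p$ projects onto the fixed vectors of a group $N$ of unitaries, then $p\xi$ lies in the closed convex hull of $N\xi$. Hence
$$\|\xi-p\xi\|\le\sup_{u\in N}\|u\xi-\xi\|.\tag{1}$$

**Lemma 1.1.** *Let $G$ be Polish and $\varphi:G\to UM(\mathcal A)$ a homomorphism with $\theta(\operatorname{Rep}\mathcal A)\subseteq\operatorname{Rep}G$. Then $\varphi$ is strictly continuous.*

*Proof:* For $a\in\mathcal A$ the map $g\mapsto\varphi(g)a$ is weakly continuous. Its range lies in the closed span of the image of a countable dense set, so it is norm separable. The set $T=\{g\mid\|\varphi(g)a-a\|\le\varepsilon\}$ is therefore closed, and countably many of its left translates cover $G$. By Baire's theorem $T^{-1}T$ is an identity neighbourhood, and on it $\|\varphi(g)a-a\|\le2\varepsilon$. Take adjoints for the other side. ∎

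**Proposition 1.2.** *Let $(\mathcal L,\varphi)$ be a group algebra with $\varphi$ strictly continuous.*

**(1)** *There is an isomorphism $\mathcal L^{**}\cong W^*(G)$ taking $\varphi(g)$ to $g$. With this identification $\mathcal L\subseteq\mathcal L(G)$, and the states of $\mathcal L$ are the elements of $S(G)$.*

**(2)** *If $\psi_i\to\psi$ in $S(G)$ pointwise on $\mathcal L$, then $\psi_i\to\psi$ uniformly on compact subsets of $G$.*

*Proof:* (1) Let $\rho$ be the universal representation of $\mathcal L$, and $\pi=\theta(\rho)$. A unitary $u\in\pi(G)'$ satisfies $\theta(u\rho u^*)=\pi$, so it commutes with $\rho$ by injectivity of $\theta$. Thus $\pi(G)''=\mathcal L^{**}$. By surjectivity, every continuous representation is contained in a multiple of $\pi$. So $\pi$ is quasi-equivalent to the representation defining $W^*(G)$.

(2) Choose $u\in\mathcal L$ with $0\le u\le1$ and $\psi(1-u)<\varepsilon^2$. Eventually also $\psi_i(1-u)<\varepsilon^2$. Then $|\psi_i(g)-\psi_i(gu)|\le\varepsilon$ for all $g$, and likewise for $\psi$. For compact $C\subseteq G$ the set $Cu$ is norm compact, so $\psi_i\to\psi$ uniformly on it. ∎

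## 2. The convolution algebra of measures.

A complex Radon measure $\mu$ with compact support defines the element $\int g\,d\mu(g)$ of $W^*(G)$, which we also call $\mu$. Let $\mathcal M$ be the norm closure of these elements. It is a unital C\*-algebra containing $G$.

Write $\operatorname{Prob}(U)$ for the Radon probability measures with compact support in $U$. For such a measure put $\Delta_\mu=\int\Delta_g\,d\mu(g)=2-\mu-\mu^*\in\mathcal M$. Then
$$(1-\mu)^*(1-\mu)\le\Delta_\mu .\tag{2}$$
The inequality defining a locally Kazhdan group says that $\Delta_g\le K\Delta_\mu$ for all $g\in V$.

**Def.** Let $\rho$ be a unital representation of $\mathcal M$ on $\mathcal H$. A vector $\xi$ is **continuous** if
$$\varepsilon_V(\xi):=\sup\{\|\rho(\nu)\xi-\xi\|\mid \nu\in\operatorname{Prob}(V)\}\longrightarrow0$$
as $V$ runs through the identity neighbourhoods. The continuous vectors form a closed subspace $\mathcal H_c$. We call $\rho$ **singular** if $\mathcal H_c=0$.

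**Lemma 2.1.** *The space $\mathcal H_c$ reduces $\rho$. The representation $\pi(g)=\rho(g)|_{\mathcal H_c}$ is continuous, and $\rho(x)|_{\mathcal H_c}=\pi(x)$ for all $x\in\mathcal M$. The restriction of $\rho$ to $\mathcal H_c^\perp$ is singular.*

*Proof:* Conjugations are continuous, so $\mathcal H_c$ is $G$-invariant, and $\pi$ is clearly continuous. Let $\xi\in\mathcal H_c$, $\mu\in\operatorname{Prob}(G)$, and let $V$ be a closed identity neighbourhood. Cutting up the support of $\mu$, write it as a finite convex combination $\sum c_j\,g_j\nu_j$ with $\nu_j\in\operatorname{Prob}(V)$. Both $\rho(\mu)\xi$ and $\pi(\mu)\xi$ lie within $\varepsilon_V(\xi)$ of $\sum c_j\pi(g_j)\xi$. So they are equal, and the assertions follow. ∎

**Lemma 2.2.** *Let $\rho$ be singular, $\xi$ a unit vector and $U$ an identity neighbourhood. Then $\langle\rho(\Delta_\nu)\xi,\xi\rangle>\frac14$ for some $\nu\in\operatorname{Prob}(U)$.*

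*Proof:* Otherwise $\varepsilon_U(\xi)\le\frac12$ by (2). Let $C_V$ be the closure of the convex set $\rho(\operatorname{Prob}(V))\xi$. Let $a_V$ be the least norm of an element of $C_V$, and put $a=\sup_Va_V$.

The sets $\{\eta\in C_V\mid\|\eta\|\le a\}$ are nonempty, weakly compact and directed downwards, so they have a common point $\zeta$. Since $\zeta\in C_U$, we have $\|\zeta-\xi\|\le\frac12$, so $\zeta\ne0$.

Let $V'V'\subseteq V$ and $\nu\in\operatorname{Prob}(V')$. Then $\zeta$ and $\rho(\nu)\zeta$ lie in $C_V$ and have norm at most $a$. Their midpoint has norm at least $a_V$. The parallelogram law gives
$$\|\rho(\nu)\zeta-\zeta\|^2\le4(a^2-a_V^2).$$
So $\zeta$ is a nonzero continuous vector, a contradiction. ∎

**Lemma 2.3.** *Let $\mu\in\operatorname{Prob}(G)$, $g\in G$ and $\delta>0$. Suppose that $\operatorname{Re}\psi(g)\ge\frac12$ for every $\psi\in S(G)$ with $\psi(\Delta_\mu)\le\delta$. Then $\Delta_g\le(2/\delta)\Delta_\mu$.*

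*Proof:* Fix $\psi\in S(G)$ and put $n(h)=\psi(\Delta_h)$. For $t>0$ the function $\psi_t=e^{-2t}\exp(2t\operatorname{Re}\psi)=e^{-tn}$ belongs to $S(G)$, and $\psi_t(\Delta_\mu)\le2t\,\psi(\Delta_\mu)$. Whenever $2t\,\psi(\Delta_\mu)\le\delta$, the hypothesis gives $e^{-tn(g)}\ge\frac12$, hence $n(g)\le1/t$. Optimise over $t$. ∎

**Def.** For any topological group put $C^*(G):=\mathcal M\cap\mathcal L(G)$.

**Proposition 2.4.** **(1)** *$C^*(G)$ is an ideal of $\mathcal M$, and it vanishes in every singular representation.*

**(2)** *$C^*(G)$ is a group algebra if and only if it is weakly dense in $W^*(G)$.*

**(3)** *If a closed ideal $\mathcal I$ of $\mathcal M$ is contained in $C^*(G)$ and is weakly dense, then $\mathcal I=C^*(G)$.*

*Proof:* (1) For $x\in\mathcal L(G)$ the integral $\mu x=\int gx\,d\mu(g)$ converges in norm, so it lies in $\mathcal L(G)$. This gives the ideal property. Moreover $\|(\nu-1)x\|\le\sup_{g\in V}\|(g-1)x\|$ for $\nu\in\operatorname{Prob}(V)$. Hence $\rho(C^*(G))\mathcal H\subseteq\mathcal H_c$ for every $\rho$.

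(2) A nondegenerate representation $\rho$ of $C^*(G)$ extends to $\mathcal M$, and by (1) all its vectors are continuous. By Lemma 2.1, $\theta(\rho)$ is continuous and $\rho$ is the restriction of its normal extension. So $\theta$ is injective, and its range consists of those $\pi$ in which $C^*(G)$ acts nondegenerately.

(3) By the last argument $\mathcal I$ acts nondegenerately in each nondegenerate representation of $C^*(G)$. So $C^*(G)/\mathcal I=0$. ∎

## 3. Existence and uniqueness.

**Theorem 3.1.** *For a Hausdorff topological group $G$ the following are equivalent:*

**(i)** *$G$ has a Raikov group algebra.*

**(ii)** *$C^*(G)$ is a group algebra for $G$.*

**(iii)** *$G$ is locally Kazhdan.*

*In this case $C^*(G)$ is a Raikov group algebra. Every Raikov group algebra is isomorphic to it, by an isomorphism taking $\varphi(g)$ to multiplication by $g$.*

*Proof:* **(i)⇒(ii), and uniqueness.** Let $\mathcal L$ be a Raikov group algebra, embedded in $W^*(G)$ by Proposition 1.2. Strict continuity gives $\mathcal M\subseteq M(\mathcal L)$. So $\mathcal M+\mathcal L$ is a C\*-algebra having $\mathcal L$ as an ideal. We claim that $\mathcal L\subseteq\mathcal M$.

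If not, then by the Hahn–Banach theorem $\mathcal M\cap\mathcal L$ is not weakly dense in $\mathcal L^{**}=W^*(G)$. So some $\phi\in S(G)$ vanishes on it. Since
$$\mathcal M/(\mathcal M\cap\mathcal L)\cong(\mathcal M+\mathcal L)/\mathcal L,$$
there is a state $\Phi$ of $\mathcal M+\mathcal L$ which equals $\phi$ on $\mathcal M$ and vanishes on $\mathcal L$.

Choose a positive $u\in\mathcal L$ with $\phi(u)>\frac12$, and consider the convex set
$$Z=\{\psi\in S(G)\mid\psi(u)\le\tfrac12\}.$$
The state $\Phi$ is a weak\* limit of restrictions of normal states [Di, 3.4.1]. As $\Phi(u)=0$, these lie eventually in $Z$. Hence for each compact $C\subseteq G$, the function $\phi|_C$ is in the weak closure of $Z|_C$ in the Banach space of continuous functions on $C$. By convexity it is in the norm closure. So $\phi$ is a limit of elements of $Z$, uniformly on compact sets. The Raikov property gives $\phi(u)\le\frac12$, a contradiction.

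Thus $\mathcal L$ is a weakly dense ideal of $\mathcal M$ contained in $C^*(G)$. By Proposition 2.4(3), $\mathcal L=C^*(G)$.

**(ii)⇒(i).** On $S(G)$, uniform convergence on compact sets implies pointwise convergence on $\mathcal M$, hence on $C^*(G)$. The converse is Proposition 1.2(2).

**(ii)⇒(iii).** Fix $U$. We first find $\mu\in\operatorname{Prob}(U)$ with
$$x:=(1-4\Delta_\mu)_+\in C^*(G).$$
This is trivial if $\mathcal Q=\mathcal M/C^*(G)$ is zero, so assume it is not. Since $C^*(G)$ is weakly dense, Lemma 2.1 shows that every representation of $\mathcal Q$ is singular.

The images of the $\Delta_\nu$, $\nu\in\operatorname{Prob}(U)$, form a convex subset of $\mathcal Q$. Suppose it missed the open convex set of self-adjoint $a$ for which $a-\frac14$ is positive and invertible. Separation would then give a state $\Phi$ of $\mathcal Q$ with $\Phi(\Delta_\nu)\le\frac14$ for all $\nu$, contradicting Lemma 2.2. So some $\Delta_\mu$ has image at least $\frac14$, and this $\mu$ is as required.

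Choose $V$ such that $\|(g-1)x\|\le\frac12$ for $g\in V$. Let $\psi\in S(G)$ satisfy $\psi(\Delta_\mu)\le\frac1{64}$, and let $(\pi,\xi)$ be its GNS pair. From $0\le1-x\le1$ and $1-x\le4\Delta_\mu$ we get $\|\xi-\pi(x)\xi\|\le\frac14$. For $g\in V$ it follows that
$$\|\pi(g)\xi-\xi\|\le\|(g-1)x\|+2\|\xi-\pi(x)\xi\|\le1,$$
that is, $\operatorname{Re}\psi(g)\ge\frac12$. By Lemma 2.3, $\Delta_g\le128\,\Delta_\mu$ for all $g\in V$.

**(iii)⇒(ii).** For each $U$ choose $\mu_U$ and $V_U$ as in the definition, and put
$$x_U=(1-4K\Delta_{\mu_U})_+\in\mathcal M .$$
Let $\mathcal J\subseteq\mathcal M$ be the intersection of the kernels of all singular representations.

Integrating the defining inequality gives $\Delta_\nu\le K\Delta_{\mu_U}$ for all $\nu\in\operatorname{Prob}(V_U)$. This is an inequality in $\mathcal M$, so it persists in singular representations. By Lemma 2.2, $\rho(\Delta_{\mu_U})\ge1/(4K)$ for each singular $\rho$. Thus $x_U\in\mathcal J$.

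For $\psi\in S(G)$ we have $0\le\psi(1-x_U)\le4K\psi(\Delta_{\mu_U})$, which tends to $0$ as $U$ shrinks. So $\mathcal J$ is weakly dense. By Proposition 2.4(2) it remains to prove that $\mathcal J\subseteq\mathcal L(G)$.

A nondegenerate representation of $\mathcal J$ extends to $\mathcal M$. The extension has no singular part, since $\mathcal J$ would vanish on it. So by Lemma 2.1 every state of $\mathcal J$ is the restriction of a normal state. For $y\in\mathcal J$ it follows that $y^*\Delta_{\mu_U}y\to0$ in the weak topology of the Banach space $\mathcal J$.

Given $\varepsilon>0$, Mazur's theorem provides a convex combination $\mu$ of finitely many $\mu_U$ with $\|y^*\Delta_\mu y\|\le\varepsilon$. For $g$ in the intersection of the corresponding $V_U$ we have $\Delta_g\le K\Delta_\mu$, and hence
$$\|(g-1)y\|^2\le K\varepsilon .$$
The same applies to $y^*$, so $y\in\mathcal L(G)$. ∎

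**Corollary 3.2.** *Let $G$ and $G'$ be locally Kazhdan.*

**(1)** *If $G$ is second countable, then $C^*(G)$ is separable.*

**(2)** *Each continuous homomorphism $f:G\to G'$ induces a nondegenerate homomorphism $C^*(G)\to M(C^*(G'))$.*

*Proof:* (1) Let $U$ run through a countable base at $e$. The $x_U$ generate a weakly dense ideal of $\mathcal M$, which equals $C^*(G)$ by Proposition 2.4(3). This ideal is the closed span of the elements $gx_Uh$, and these depend norm continuously on $(g,h)$.

(2) The normal extension of $f$ takes measures to measures, hence $C^*(G)$ into $M(C^*(G'))$. For $y\in C^*(G')$,
$$\|(1-f(x_U))y\|^2\le4K\sup_{g\in U}\|(f(g)-1)y\|^2\longrightarrow0 .\qquad∎$$

**Remark.** (1) The proof shows that if some constant $K$ works, then $K=128$ works.

(2) For locally compact $G$, uniqueness identifies $C^*(G)$ with the usual algebra. For a second countable locally Kazhdan group, the whole representation theory of separable C\*-algebras becomes available. This includes the topology of the dual, central decomposition and Glimm's theorem.

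(3) Corollary 4.10 of [Gr1] gives a sufficient condition for a subalgebra of the closure of the *measures in* $\mathcal L(G)$ to be a group algebra. We take the closure of all measures first, and then intersect with $\mathcal L(G)$. This admits norm limits of measures, such as Kazhdan projections.

## 4. Direct integral decompositions.

In this section $G$ is Polish, with a decreasing base $(V_n)$ of identity neighbourhoods.

**Def.** **Mautner's theorem holds for $G$** if the following is true. Let $\pi\in\operatorname{Rep}G$ act on a separable space, and let $\mathcal Z$ be a maximal abelian von Neumann subalgebra of $\pi(G)'$. Then there is a direct integral decomposition with diagonal algebra $\mathcal Z$, and there are irreducible $\pi_y\in\operatorname{Rep}G$, such that $\pi(g)=\int^\oplus\pi_y(g)\,dy$ for each $g$.

It holds for countable discrete groups [Di, 8.5]. For a general Polish group the difficulty is the continuity of the fibres. We measure it by a maximal function. For a continuous positive definite $\psi$ and $F\subseteq G$, put
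$$m_F(\psi)=\sup\sum_i\psi_i(\Delta_{g_i}),\qquad m(\psi)=\inf_nm_{V_n}(\psi).$$
The supremum is over all finite decompositions $\psi=\sum\psi_i$ into continuous positive definite functions, and all $g_i\in F$. We write $\omega_\zeta$ for the positive definite function of a vector $\zeta$.

**Lemma 4.1.** *For finite nonempty $F$,*
$$\inf\{\psi(x)\mid x\in W^*(G),\ x\ge\Delta_g\text{ for all }g\in F\}\le m_F(\psi).$$

*Proof:* On families $b=(b_g)_{g\in F}$ of self-adjoint elements, define the sublinear functional
$$q(b)=\inf\{\psi(x)\mid x\ge b_g\text{ for all }g\in F\}.$$
By Hahn–Banach there is a linear functional $b\mapsto\sum\psi_g(b_g)$ which is dominated by $q$ and equals $q$ at $(\Delta_g)$. Testing on negative families shows that $\psi_g\ge0$. Testing on constant families shows that $\sum\psi_g=\psi$. In particular the $\psi_g$ are normal. ∎

**Lemma 4.2.** *If $m(\phi)>0$ for some $\phi\in S(G)$, then there are $c>0$ and a continuous representation on a space $\mathcal H_0\ne0$ such that $m(\omega_\zeta)\ge c\|\zeta\|^2$ for all $\zeta\in\mathcal H_0$.*

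*Proof:* Let $(\pi,\mathcal H,\xi)$ be the GNS triple of $\phi$. Decompositions of $\phi$ correspond to partitions of unity in $\pi(G)'$ [Di, 2.5.1]. So for each $n$ there are positive $b_{n,i}\in\pi(G)'$, $i\in\mathbb N$, almost all zero and with sum $1$, and elements $g_{n,i}\in V_n$, such that
$$\sum_i\|(\pi(g_{n,i})-1)b_{n,i}^{1/2}\xi\|^2\ge m(\phi)/2 .$$
Let $\mathbf H$ be the ultrapower of $\ell^2(\mathbb N,\mathcal H)$ along a free ultrafilter in the variable $n$. Define an isometry
$$J:\mathcal H\to\mathbf H,\qquad J\zeta=\big((b_{n,i}^{1/2}\zeta)_i\big)_n .$$

Arrays $(h_{n,i})$ of elements of $G$ act unitarily on $\mathbf H$. The constant arrays give an action of $G$, which $J$ intertwines with $\pi$. Let $N$ be the group of arrays with $h_{n,i}\to e$ as $n\to\infty$, uniformly in $i$. The constant arrays normalise $N$. So they commute with the projection $E$ onto the orthogonal complement of the $N$-fixed vectors.

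Hence $T=J^*EJ$ is a positive element of $\pi(G)'$. It is nonzero, because the array $(g_{n,i})\in N$ moves $J\xi$. For each $\zeta\in\mathcal H$, inequality (1) and the definition of $m$ give
$$\langle T\zeta,\zeta\rangle=\|EJ\zeta\|^2\le\sup_{h\in N}\|hJ\zeta-J\zeta\|^2\le m(\omega_\zeta).$$
Take for $\mathcal H_0$ a nonzero spectral subspace of $T$ on which $T\ge c>0$. ∎

**Theorem 4.3.** *For a Polish group $G$ the following are equivalent:*

**(i)** *Mautner's theorem holds for $G$.*

**(ii)** *$m(\psi)=0$ for every $\psi\in S(G)$.*

**(iii)** *$\mathcal L(G)$ is weakly dense in $W^*(G)$, that is, it separates $B(G)$.*

**(iv)** *There are a C\*-algebra $\mathcal A$ and a homomorphism $\varphi:G\to UM(\mathcal A)$ with $\theta(\operatorname{Rep}\mathcal A)\subseteq\operatorname{Rep}G$, such that each $\pi\in\operatorname{Rep}G$ is $\theta(\rho)$ for some $\rho$ with $\rho(\mathcal A)'=\pi(G)'$.*

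*Proof:* **(i)⇒(ii).** Suppose that (ii) fails, and take $\mathcal H_0$ and $c$ from Lemma 4.2. A positive definite function dominated by $\omega_\zeta$, with $\zeta\in\mathcal H_0$, is again of the form $\omega_{\zeta'}$ with $\zeta'\in\mathcal H_0$. So we can build a finitely branching tree of such functions $\phi_s$, as follows.

At the root put an $\omega_\zeta$ with $\|\zeta\|=1$. Split each $\phi_s$ on level $n-1$ into a finite sum of successors $\phi_t$, with elements $g_t\in V_n$, such that
$$\sum_t\phi_t(\Delta_{g_t})\ge\tfrac c2\,\phi_s(e).$$

Let $(\pi_s,\mathcal H_s,\xi_s)$ be the GNS triple of $\phi_s$. The map $\xi_s\mapsto(\xi_t)_t$ extends to an equivariant isometry of $\mathcal H_s$ into the sum of the $\mathcal H_t$ over the successors of $s$. The inductive limit of the spaces $\bigoplus_{|s|=n}\mathcal H_s$ is separable. It carries a continuous representation $\pi$ and a unit vector $\xi$, equal to $(\xi_s)_{|s|=n}$ on each level.

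The descendants of a node $s$ determine a projection $p_s\in\pi(G)'$ with $p_s\xi=\xi_s$. These projections commute, and on each level they sum to $1$. Choose a maximal abelian $\mathcal Z\subseteq\pi(G)'$ containing them, and decompose $\pi$ by (i).

The projections $p_s$ on level $n$ partition the base space. Let $s_n(y)$ be the node whose part contains $y$. Then
$$\frac c2\le\sum_{|s|=n}\|(\pi(g_s)-1)p_s\xi\|^2=\int\|(\pi_y(g_{s_n(y)})-1)\xi_y\|^2\,dy .$$
Now $g_{s_n(y)}\to e$, and $\pi_y$ is continuous. By dominated convergence the integral tends to $0$, a contradiction.

**(ii)⇒(iii).** Fix $\psi\in S(G)$, and choose identity neighbourhoods $U_n$, $n\ge1$, with $m_{U_n}(\psi)\le4^{-n}$.

Let $F\ni e$ be a finite set and $k\in\mathbb N$. Lemma 4.1 gives $x_n\ge0$ with $\psi(x_n)\le2\cdot4^{-n}$ and $x_n\ge\Delta_g$ for all $g\in F\cap U_n$. Put
$$x=1+\sum_{n\le k}2^nx_n,\qquad y=x^{-1}.$$
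Then $\psi(x)\le3$, so $\psi(y)\ge\frac13$ by Jensen's inequality. Also $y^{1/2}\Delta_gy^{1/2}\le2^{-n}$ for $n\le k$ and $g\in F\cap U_n$. For these $n$ and $g$ we therefore have
$$0\le y\le1,\qquad\psi(y)\ge\tfrac13,\qquad(1-g)y(1-g)^*\le2^{-n}.$$

These conditions on $y$ are weakly closed. By compactness, one $y$ satisfies them for all $n$ and all $g\in U_n$. Then $y\in\mathcal L(G)$ and $\psi(y)>0$. So no normal state vanishes on $\mathcal L(G)$.

**(iii)⇒(i).** Let $\pi$ and $\mathcal Z$ be given. Countably many elements of $\pi(\mathcal L(G))$ have ranges with dense span. Their two-sided translates generate a separable C\*-algebra $\mathcal B\subseteq\pi(G)''$, on which $G$ acts by multipliers, strictly continuously.

Disintegrate the identity representation of $\mathcal B$ over $\mathcal Z$ into nondegenerate representations $\rho_y$ [Di, 8.1–8.3]. Each $\pi_y=\theta(\rho_y)$ is continuous. The identity $\pi_y(g)\rho_y(b)=\rho_y(\pi(g)b)$ shows that $\pi(g)=\int^\oplus\pi_y(g)\,dy$.

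A countable dense subgroup $\Gamma$ satisfies $\pi(\Gamma)'=\pi(G)'$. By [Di, 8.5], almost every $\pi_y$ is irreducible already on $\Gamma$.

**(iii)⇔(iv).** Given (iii), take $\mathcal A=\mathcal L(G)$ and restrict normal extensions to it. Given (iv), apply it to the representation defining $W^*(G)$. Then $\rho(\mathcal A)$ is weakly dense in $W^*(G)$, and it lies in $\mathcal L(G)$ by Lemma 1.1. ∎

**Remark.** By Lemma 1.1 and Proposition 1.2, a Polish group with any group algebra satisfies (iii). The condition on commutants in (iv) cannot be omitted. For every $G$, the direct sum of the compact operators on the GNS spaces of all $\psi\in S(G)$ gives a surjective $\theta$.

## 5. Examples.

Let $L'\subseteq L$ be topological groups. We say that $(L,L')$ has **relative property (T)** if for each $\varepsilon>0$ there are a compact $Q\subseteq L$ and $\delta>0$ with the following property. In any continuous representation of $L$, a unit vector with $\sup_{g\in Q}\|\pi(g)\xi-\xi\|<\delta$ is within $\varepsilon$ of an $L'$-fixed vector. For $L'=L$ this is Kazhdan's property (T) [BHV, Sect. 1.1].

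**Lemma 5.1.** *Let $L'\subseteq L\subseteq G$, where $(L,L')$ has relative property (T). Let $p\in W^*(G)$ project onto the $L'$-fixed vectors. Then $1-p\le2\Delta_\mu$ for some $\mu\in\operatorname{Prob}(L)$.*

*Proof:* Take $Q\ni e$ and $\delta$ for $\varepsilon=\frac14$. On the convex set $Z=\{\psi\in S(G)\mid\psi(p)\le\frac34\}$ we have $\max_{g\in Q}\psi(\Delta_g)\ge\delta^2$. Separation in the space of continuous real functions on $Q$ gives $\nu\in\operatorname{Prob}(Q)$ with $\psi(\Delta_\nu)\ge\delta^2$ on $Z$.

For $g\in L'$ we have $\Delta_g\le4(1-p)$, so $\operatorname{Re}\psi(g)\ge\frac12$ when $\psi\notin Z$. Lemma 2.3 and (1) now give $1-p\le c\Delta_\nu$ with $c=4/\delta^2$. Splitting vectors along the spectrum of $\Delta_\nu$ at $1/c$, we obtain
$$1-p\le2\min(c\Delta_\nu,1).$$

For an integer $k\ge4c$, the element $\mu=(1-\frac14\Delta_\nu)^k$ is a symmetric measure in $\operatorname{Prob}(L)$. It satisfies
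$$\Delta_\mu=2-2\mu\ge2(1-e^{-c\Delta_\nu})\ge\min(c\Delta_\nu,1).\qquad∎$$

**Theorem 5.2.** *Let $G$ have a base of identity neighbourhoods consisting of open subgroups. Then $G$ has a Raikov group algebra if and only if each open subgroup $L$ contains an open subgroup $L'$ such that $(L,L')$ has relative property (T). If $G$ is Polish, Mautner's theorem holds for it in any case.*

*Proof:* If the condition holds, Lemma 5.1 gives $\Delta_g\le4(1-p)\le8\Delta_\mu$ for $g\in L'$. So $G$ is locally Kazhdan.

Conversely, apply the definition of a locally Kazhdan group with $U=L$, and take an open subgroup $L'\subseteq V\cap L$. A continuous representation of $L$ is contained in the restriction of the induced representation of $G$, which is continuous because $L$ is open. So the defining inequality holds for representations of $L$. By (1) we get relative property (T), with $Q=\operatorname{supp}\mu$.

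Finally, the projections onto the fixed vectors of the open subgroups lie in $\mathcal L(G)$ and increase to $1$. Apply Theorem 4.3. ∎

**Exmp. 1.** Suppose that a Polish group as in Theorem 5.2 has a Roelcke precompact open subgroup $L$. This means that $V\backslash L/V$ is finite for each open subgroup $V\subseteq L$. Then all open subgroups of $L$ are Roelcke precompact, and so they have property (T) by [ET]. Thus $G$ has a separable Raikov group algebra.

This covers the oligomorphic groups, the automorphism group of the regular tree of countably infinite degree, and the isometry group of the integer-valued Urysohn space. In the last two cases take for $L$ the stabiliser of a point.

**Exmp. 2.** For a countable discrete group $\Lambda$, the product $G=\Lambda^{\mathbb N}$ has a Raikov group algebra if and only if $\Lambda$ has property (T).

Suppose that $(G,L')$ has relative property (T) with $L'$ open. Then $L'$ contains one of the factors. Using representations which factor through that coordinate, we see that $\Lambda$ has (T).

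Conversely, (T) provides a finitely supported probability measure $\nu$ on $\Lambda$ with norm at most $\frac12$ in all representations without fixed vectors. The product measure $\nu^{\mathbb N}$ acts as the strong limit of products of commuting copies of $\nu$, so it satisfies the same bound for $G$. Hence $G$ has (T), and so do its tail subgroups, which form a base.

Thus $SL_3(\mathbb Z)^{\mathbb N}$, which is neither locally compact nor of type I, has a Raikov group algebra. The group $\mathbb Z^{\mathbb N}$ has none.

The next criterion combines Haar measure with spectral gap. It is modelled on Olshanski's pairs [Ol].

**Proposition 5.3.** *Suppose that for each identity neighbourhood $U$ there are a subgroup $L\subseteq U$ with property (T) and a locally compact subgroup $H\subseteq G$, such that $LNL$ is an identity neighbourhood in $G$ for every identity neighbourhood $N$ in $H$. Then $G$ is locally Kazhdan.*

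*Proof:* Let $\mu_H$ be the normalised restriction of left Haar measure to a compact identity neighbourhood $N_0$ of $H$ with $N_0\subseteq U$. The set
$$N=\{h\in H\mid\mu_H(N_0\cap h^{-1}N_0)\ge\tfrac12\}$$
is an identity neighbourhood in $H$. For $h\in N$, integrate $\Delta_h\le2\Delta_{hk}+2\Delta_k$ over $k\in N_0\cap h^{-1}N_0$. This gives $\Delta_h\le8\Delta_{\mu_H}$.

Take $p$ and $\mu_L$ from Lemma 5.1 for the pair $(L,L)$. For $g\in LhL$ with $h\in N$, the triangle inequality gives
$$\|\pi(g)\xi-\xi\|\le4\|\xi-\pi(p)\xi\|+\|\pi(h)\xi-\xi\|.$$
Hence
$$\Delta_g\le32(1-p)+2\Delta_h\le128\,\Delta_\mu,\qquad\mu=\tfrac12(\mu_L+\mu_H).\qquad∎$$

**Exmp. 3.** Let $G$ be the isometry group of the separable infinite-dimensional real Hilbert space or real hyperbolic space, with the topology of pointwise convergence. Each $U$ contains the pointwise stabiliser $L$ of a totally geodesic subspace $Y$ of finite dimension $n$. The group $L\cong O(\ell^2)$ is Roelcke precompact, so it has (T) by [Ib].

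Choose a totally geodesic $Y'\supseteq Y$ of dimension $2n+1$, and let $H=\operatorname{Isom}(Y')$ act trivially in the normal directions. For any $g\in G$ there is $l\in L$ with $lgY\subseteq Y'$, and $lg$ moves the points of $Y$ exactly as far as $g$ does.

The group $H$ acts transitively on the isometric embeddings $Y\to Y'$, with open orbit maps. So if $g$ is close enough to $e$, some $h\in N$ agrees with $lg$ on $Y$, and then $g\in LNL$. Thus $G$ has a separable Raikov group algebra. The same argument applies to $U(\ell^2)$ with the strong topology, using its property (T) [Be].

We do not know whether every Roelcke precompact Polish group is locally Kazhdan. All of them have property (T) by [Ib], and Examples 1 and 3 suggest that the local form may hold as well.
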